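# One More Site Can Double the Variance: Sharp Rates and Limit Theory for GRTS Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study generalized random tessellation stratified (GRTS) sampling, a standard design for environmental surveys. Its estimates are reported with normal confidence intervals, but to our knowledge its variance rate and limit law have been established only where it reduces to ordinary stratified sampling. For equal probabilities on a square, we give the exact variance and a Berry–Esseen bound at every sample size $n$. For smooth responses the variance has order $n^{-2}\log n$ for almost all $n$, and asymptotic normality holds if and only if the base-4 digits of $n$ satisfy an explicit condition. Intervals based on neighborhood variance estimators then have coverage tending to zero. We give a multiscale estimator that restores coverage, and extend it and the central limit theorem to irregular regions with piecewise constant probabilities. For Lipschitz inclusion densities, the worst-case variance has exact order $n^{-4/3}$. Normality can fail even when the density and the weighted response are both linear.

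## 1 Introduction

Estimates of habitat area, water quality and species abundance rest on visits to a limited number of field sites. Nearby sites tend to be alike, so surveys spread their sites over the region while keeping known inclusion probabilities. Any such design raises two questions. How quickly does its error fall as sites are added? Can the reported confidence interval be trusted?

The GRTS design of Stevens and Olsen (2004) orders the region along a randomized quadtree and takes a systematic sample in that order. Limit theorems are available for designs with one independent site per stratum (Barabesi and Franceschi, 2011; Barabesi et al., 2012). GRTS has this form when the probabilities are equal and $n$ is a power of four. In general its sites share one random start and are dependent. The difficulty of analyzing this systematic step led Chauvet and Le Gleut (2021) to replace it with pivotal sampling. We analyze GRTS itself.

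**Motivation: Intervals for environmental monitoring.** GRTS is used in national aquatic surveys in the United States and is distributed in standard software (Dumelle et al., 2023). The usual interval combines a normal approximation with the neighborhood variance estimator of Stevens and Olsen (2003). That estimator sees only differences between nearby sites. The design also makes rounding errors at every coarser scale, and these can dominate. For a linear response on a square, increasing the sample from 1,024 to 1,025 sites almost exactly doubles the variance.

Our contributions are as follows.

- **A limit theory for equal probabilities (Sections 3 and 4).** We prove a Berry–Esseen bound for all sample sizes, a necessary and sufficient condition for normality of smooth responses, and a central limit theorem on irregular regions.
- **Failure and repair of the usual interval (Section 5).** Neighborhood intervals have limiting coverage zero for smooth responses and almost all $n$. An estimator that uses all levels of the tree gives valid intervals.
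- **The sharp rate for unequal probabilities (Section 6).** With a Lipschitz inclusion density, the worst-case variance has order $n^{-4/3}$, and no smoothness assumption alone guarantees normality. Sample sizes this unfavorable are rare.

## 2 Problem Formulation

Let $\mu$ be a probability measure on $[0,1)^2$. A survey with $n$ sites should place $L_Q=n\mu(Q)$ sites in a set $Q$ on average. We write $\rho$ for the density of $\mu$ when it exists. An irregular region is modeled by setting $\rho=0$ outside it, and a finite population by an atomic $\mu$.

**The design.** Let $\mathcal Q_\ell$ be the $4^\ell$ dyadic squares of side $2^{-\ell}$. Each square independently puts its four children in uniformly random order. The root receives the interval $[0,n)$. The interval $J_Q$ of a square $Q$ is divided among its children in their order, with child $c$ receiving length $L_c$.

The squares whose intervals contain $t$ shrink to a point $\varphi(t)$, and $\varphi$ carries Lebesgue measure to $n\mu$. With an independent $U$ uniform on $[0,1)$, the sites are
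$$X_i=\varphi(U+i-1),\qquad i=1,\dots,n.$$

**Rounding errors.** Let $N_Q$ count the sites in $Q$, and let $e_Q=N_Q-L_Q$. Write $\psi(t)=\{U-t\}$ for the fractional part of $U-t$. If $J_Q=[t,t')$, then $e_Q=\psi(t')-\psi(t)$. Thus $N_Q\in\{\lfloor L_Q\rfloor,\lceil L_Q\rceil\}$ and $\mathbb Ee_Q=0$. For fixed $t,t'$,
$$\mathbb E(\psi(t')-\psi(t))^2\le\min(1,|t'-t|).\tag{1}$$

**The estimator.** The target is $\theta=\int f\,d\mu$. For the total of a response $y$, take $f=y/\rho$. The Horvitz–Thompson estimator (Cordy, 1993), its scaled error and its scaled variance are
$$\hat\theta_n=\frac1n\sum_i f(X_i),\qquad T_n=T_n(f)=n(\hat\theta_n-\theta),\qquad V_n=\mathbb ET_n^2.$$
The estimator is unbiased even when the orderings are fixed, and $\operatorname{Var}\hat\theta_n=V_n/n^2$.

**Notation.** Let $f_\ell$ replace $f$ by its Lebesgue average on each square of $\mathcal Q_\ell$, and put $d_\ell=f_{\ell+1}-f_\ell$. The values $\delta_c$ of $d_\ell$ on the children of $Q\in\mathcal Q_\ell$ sum to zero. Set $s_Q^2=\frac14\sum_c\delta_c^2$. Norms of functions refer to Lebesgue measure, and $\Phi$ is the standard normal distribution function. Constants $C$ are absolute, while $C_f$ may depend on $f$.

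## 3 Variance and Normality under Equal Probabilities

In this section $\rho\equiv1$.

**A starting point: Powers of four.** If $n=4^k$, each square of $\mathcal Q_k$ contains one independent uniform site. For smooth $f$, we then have $V_n\to\frac1{12}\|\nabla f\|_2^2$ (Haber, 1966). Other sample sizes leave remainders, which the design distributes as follows.

**Lemma 1 (Even splitting).** *Given the counts at level $\ell$, the squares of $\mathcal Q_\ell$ split their counts independently. If $N_Q=4a+r$ with $0\le r\le3$, a uniformly chosen set of $r$ children receives $a+1$ sites each, and the others receive $a$. Hence the samples within these squares are conditionally independent, rescaled GRTS samples of sizes $N_Q$.*

Let $w$ have period 4, be linear between consecutive integers, and take the values $0,1,\frac43,1$ at $0,1,2,3$. Define
$$\Gamma_\ell=4^\ell w(n4^{-\ell}),\qquad \gamma_\ell=\Gamma_\ell-\Gamma_{\ell-1},\qquad \Gamma_{-1}=0.$$
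The function $w$ is 1-Lipschitz. It is a concave increasing function of the distance to $4\mathbb Z$, so it is subadditive and $\gamma_\ell\ge0$. Also $\Gamma_\ell=n$ once $4^\ell\ge n$, so $\sum_\ell\gamma_\ell=n$.

**Theorem 2 (Exact variance).** *For $f\in L^2$,*
$$V_n=\sum_{\ell\ge0}\Gamma_\ell\|d_\ell\|_2^2=\sum_{\ell\ge0}\gamma_\ell\|f-f_\ell\|_2^2.\tag{2}$$

The first expression is Owen's (1997) variance formula for nested scrambling, with its coefficients evaluated for this design. The second says that the sample has the variance of independent stratified samples, with $\gamma_\ell$ sites at resolution $\ell$. It gives
$$n\|f-f_{\lceil\log_4n\rceil}\|_2^2\le V_n\le n\|f-f_0\|_2^2.\tag{3}$$
The same weights control the normal approximation. Put $B_n=\sum_\ell\gamma_\ell\|f-f_\ell\|_4^4$.

**Theorem 3 (Berry–Esseen bound).** *For every $n$ and every $f\in L^4$ with $V_n>0$,*
$$\sup_z\big|\Pr(T_n\le z\sqrt{V_n})-\Phi(z)\big|\le C\,(B_n/V_n^2)^{1/5}.$$
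*If $|f|\le M$, the bound is at most $C(M^2/V_n)^{1/5}$.*

*Proof sketch.* Revealing the splits one at a time gives a martingale. The fluctuation of its conditional variance is itself the GRTS error of another function, so (2) bounds it. Appendix A gives the details. ∎

### 3.1 Smooth Responses: The Digits of the Sample Size

Define $\Lambda(n)=\sum_{\ell\ge0}w(n4^{-\ell})$. Let $\nu(n)$ be the largest $k$ such that $4^k$ divides $n$.

**Theorem 4 (Sharp rate and normality criterion).** *Let $f\in C^1([0,1]^2)$ be nonconstant, and let $n\to\infty$ along any sequence.*

1. *$T_n/\sqrt{V_n}$ converges in law to $N(0,1)$ if and only if $\Lambda(n)+\nu(n)\to\infty$.*
2. *In that case, $V_n\sim\frac1{16}\|\nabla f\|_2^2\,\Lambda(n)$.*
3. *Along a set of integers of density one, $\Lambda(n)\sim\frac56\log_4n$, and therefore*
$$\operatorname{Var}\hat\theta_n\sim\frac5{96}\,\|\nabla f\|_2^2\,\frac{\log_4n}{n^2}.$$

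For example, normality holds along $n=4^k$ and fails along $n=4^k+1$. For linear $f$, the formula in part 2 is exact at every $n$. Table 1 evaluates it.

*Table 1: Variance of $\hat\theta_n$ for a linear response.*

| $n$ | 1,024 | 1,025 | 1,365 | 2,048 |
|---|---|---|---|---|
| $\Lambda(n)$ | 1.333 | 2.666 | 6.963 | 2.000 |
| Variance relative to $n=1{,}024$ | 1.000 | 1.996 | 2.939 | 0.375 |

## 4 Irregular Regions via Flat Squares

Surveys often divide an irregular region into categories, each with its own constant inclusion density. Call a dyadic square *flat* if $\rho$ is almost everywhere constant on it, and *rough* otherwise. In this section we assume that the maximal flat squares carry all the mass of $\mu$.

Let $o_Q$ be the oscillation of $f$ on $Q\cap\{\rho>0\}$. The influence of the boundaries is measured by
$$A_n=\sum_{Q\text{ rough}}o_Q\min(1,L_Q)^{1/2}.$$

**Theorem 5 (Normality on irregular regions).** *If $|f|\le M$ and $(M+A_n)/\sqrt{V_n}\to0$, then $T_n/\sqrt{V_n}$ converges in law to $N(0,1)$. Here $f$, $\rho$ and $M$ may vary with $n$.*

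Suppose the category boundaries consist of finitely many rectifiable curves. Then level $\ell$ has $O(2^\ell)$ rough squares. If $o_Q=O(2^{-\ell})$ on all but a bounded number of them, then $A_n=O(\log n)$.

This covers estimating the area of a habitat whose smooth boundary crosses the category boundaries transversally at finitely many points. Its variance satisfies $V_n\ge c\sqrt n$ for large $n$, provided the habitat boundary has an arc within the region that is not parallel to an axis (Appendix B).

## 5 Confidence Intervals

**Neighborhood estimators.** The estimator of Stevens and Olsen (2003), multiplied by $n^2$, has the form
$$\hat V^{\rm loc}=\sum_{i,j}a_{ij}\Big(f(X_j)-\sum_{j'}a_{ij'}f(X_{j'})\Big)^2,\qquad\sum_ja_{ij}=1.$$
We call such an estimator *local* if two conditions hold. First, $\sum_j|a_{ij}|$ is uniformly bounded, as it is for nonnegative weights. Second, for some fixed $k$, a weight $a_{ij}$ with $i\ne j$ vanishes unless one of the two sites is among the $k$ nearest neighbors of the other.

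**Proposition 6 (Local intervals fail).** *In the setting of Theorem 4, suppose $\Lambda(n)\to\infty$. For every local estimator and every fixed $z$, the coverage of $\hat\theta_n\pm z|\hat V^{\rm loc}|^{1/2}/n$ tends to zero.*

**A multiscale estimator.** Formula (2) suggests estimating the variance within squares at each level. First suppose $\rho\equiv1$ and $n\ge2$. Let $\ell_*$ be the last level with $n4^{-\ell}\ge2$. Set $\bar\gamma_\ell=\gamma_\ell$ for $\ell<\ell_*$, and $\bar\gamma_{\ell_*}=\sum_{\ell\ge\ell_*}\gamma_\ell$.

Let $\hat\sigma_Q^2$ be the sample variance of $f$ over the sites in $Q$, with divisor $N_Q-1$. Define
$$\hat V=\sum_{\ell\le\ell_*}\bar\gamma_\ell\,\hat v_\ell,\qquad \hat v_\ell=4^{-\ell}\sum_{Q\in\mathcal Q_\ell}\hat\sigma_Q^2.\tag{4}$$
In the setting of Section 4, compute (4) within each maximal flat square $P$ with $N_P\ge2$, using $N_P$ as the sample size, and add the results.

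**Theorem 7 (Valid intervals).** *Assume the hypotheses of Theorem 5, or those of Theorem 4 with $\Lambda(n)+\nu(n)\to\infty$. Then*
$$\liminf\Pr\Big(|\hat\theta_n-\theta|\le\Phi^{-1}(1-\alpha/2)\sqrt{\hat V}/n\Big)\ge1-\alpha.$$
*In the setting of Proposition 6, $\hat V/V_n\to1$ in probability and the coverage tends to $1-\alpha$.*

Appendix C proves both results.

## 6 Unequal Probabilities

When siblings have different lengths, their expected counts can depend on the fractional position of their parent's interval. Many parents can share that position. Their conditional biases then add.

**Theorem 8 (Sharp worst-case rate).**

1. *If $\rho$ is $\lambda$-Lipschitz and $f$ is 1-Lipschitz on the square, then*
$$V_n\le C\{\log(n+1)+(\lambda n)^{2/3}\}.$$
2. *Let $\rho(x)=\frac12+x_1$, $f(x)=x_1$ and $n=8^k/2$. As $k\to\infty$,*
$$V_n\ge(1-o(1))\,(2n)^{2/3}/144,$$
*and no subsequence of $T_n/\sqrt{V_n}$ converges to a normal law.*

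*Proof sketch.* Sibling lengths differ by order $n8^{-\ell}$, so the bias is largest near $8^\ell=n$. In the example, every square at level $k-1$ has the same bias, whose sign is a fair coin determined by $U$. Up to a negligible error, the finer levels are independent of this coin. See Appendix D. ∎

For a fixed population, few sample sizes can be this unfavorable.

**Theorem 9 (Most sample sizes).** *For every $\mu$, every 1-Lipschitz $f$ and every $N\ge2$,*
$$\frac1N\sum_{n=N}^{2N-1}V_n\le C\log^2N.$$

When the population varies with $n$, even consistency can fail.

**Proposition 10 (Finite populations).** *There are finite populations with binary responses and all inclusion probabilities equal to $1/4$ for which $|\hat\theta_n-\theta|\to1/6$ in probability.*

## 7 Related Work

**Spatially balanced sampling.** Stevens and Olsen (2003, 2004) developed GRTS and its variance estimator and assessed them by simulation. The closest limit theorems in survey sampling are those of Barabesi and Franceschi (2011) and Barabesi et al. (2012) for tessellation and stratified designs. Chauvet and Le Gleut (2021) obtain asymptotic normality for a pivotal alternative. Theorem 8 and Proposition 10 show that the systematic step is a real obstacle to normality.

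**Scrambled quadrature.** The GRTS randomization is nested scrambling in base 4. By Lemma 1, its equal-probability version has the law of a scrambled van der Corput sample mapped to the square. Our decomposition by levels follows Owen (1997). Loh (2003) and Basu and Mukherjee (2017) prove normality for scrambled nets, whose sizes are powers of the base. Gerber (2015) and He and Owen (2016) give variance upper bounds at general sample sizes. Theorems 3 and 4 add a normal approximation at every size and the exact criterion for smooth responses.

**Systematic sampling.** The sensitivity of systematic sampling to periodicity, and the Fourier formula used for Theorem 9, are classical. Gerber et al. (2019) show that systematic resampling in a fixed order can be inconsistent. Our examples persist after every level of the tree has been randomized.

## 8 Conclusion

The error of GRTS depends on the arithmetic of the sample size as well as on the response. With equal probabilities, rounding costs a logarithmic factor for smooth responses, and neighborhood estimators miss it. A multiscale estimator gives valid intervals from the same sample. With smoothly varying probabilities, the shared random start can cause a polynomial loss and a nonnormal error.

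**Limitations and future work.** The undercoverage in Proposition 6 develops slowly, and we do not claim that it is large at typical survey sizes. Theorem 5 gives only a sufficient condition, which can fail for smooth responses on irregular regions. For a general density, we do not know whether normality holds for almost all $n$, or whether Theorem 9 holds with a single logarithm.

## A Proofs for Section 3

**Tools.** Let $(D_j)$ be a finite martingale difference sequence with sum $T$, variance $V>0$ and sum of conditional variances $W$. Heyde and Brown (1970) prove
$$\sup_z|\Pr(T\le z\sqrt V)-\Phi(z)|\le C\Big(\frac{\sum_j\mathbb ED_j^4+\operatorname{Var}W}{V^2}\Big)^{1/5}.\tag{5}$$
Burkholder's (1973) inequalities give
$$\mathbb E\Big(\sum_jD_j^2\Big)^2\le C\,\mathbb ET^4,\qquad \mathbb ET^4\le C\Big(\mathbb EW^2+\sum_j\mathbb ED_j^4\Big).\tag{6}$$
We also use Cramér's decomposition theorem: if a sum of two independent variables is normal, then each is normal or constant.

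By Cauchy–Schwarz, $\mathbb ET_n(g)^2\le n^2\int g^2d\mu$. Thus, for fixed $n$, we may pass to $L^2(\mu)$ limits inside $T_n$.

**Proof of Lemma 1.** Condition on $U$ and on the orderings chosen at levels less than $\ell$. This fixes each $J_Q$ with $Q\in\mathcal Q_\ell$. Its four quarters have equal length, so their counts differ by at most one. The ordering at $Q$ assigns these counts uniformly to its children, independently across squares. This conditional law depends only on the level-$\ell$ counts. Iterating gives the last assertion. ∎

**Proof of Theorem 2.** We have $T_n(d_\ell)=\sum_{Q\in\mathcal Q_\ell}D_Q$, where $D_Q=\sum_cN_c\delta_c$. By Lemma 1, $D_Q$ is the sum of $r$ values drawn without replacement from the four centered values $\delta_c$. List the squares level by level. Then the $D_Q$ are martingale differences with conditional variances
$$\tfrac13r(4-r)s_Q^2=w(N_Q)s_Q^2.$$
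Since $w$ is linear between consecutive integers,
$$w(N_Q)=w(n4^{-\ell})+\kappa_\ell e_Q\tag{7}$$
for a constant $\kappa_\ell\in[-1,1]$. Take expectations and use $\sum_{Q\in\mathcal Q_\ell}s_Q^2=4^\ell\|d_\ell\|_2^2$ to obtain the first formula. The second follows from $\|f-f_i\|_2^2=\sum_{\ell\ge i}\|d_\ell\|_2^2$. ∎

**Proof of Theorem 3.** Replacing $f$ by $f_K$ does not increase $B_n$, by Jensen's inequality. We may therefore assume $f=f_K$ and then let $K\to\infty$. By (5), it suffices to show
$$\sum_Q\mathbb ED_Q^4+\operatorname{Var}W\le CB_n.\tag{8}$$

The $d_\ell$ are martingale differences on the unit square, so (6) gives
$$\Big\|\sum_{\ell\ge i}d_\ell^2\Big\|_2^2\le C\|f-f_i\|_4^4.\tag{9}$$

*Fourth moments.* If $r=0$, then $D_Q=0$. Otherwise $|D_Q|\le2\max_c|\delta_c|$ and $w(N_Q)\ge1$. Hence $D_Q^4\le16\,w(N_Q)\sum_c\delta_c^4$. By (9),
$$\sum_Q\mathbb ED_Q^4\le64\sum_\ell\Gamma_\ell\|d_\ell\|_4^4=64\sum_i\gamma_i\sum_{\ell\ge i}\|d_\ell\|_4^4\le CB_n.$$

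*Conditional variance.* Let $S_\ell$ equal $s_Q^2$ on each $Q\in\mathcal Q_\ell$, and put $h=\sum_\ell\kappa_\ell S_\ell$. By (7), $W-V_n=T_n(h)$. The terms of $h$ with $\ell<i$ are constant on the squares of $\mathcal Q_i$. Theorem 2 therefore gives
$$\operatorname{Var}W=\sum_i\gamma_i\|h-h_i\|_2^2\le\sum_i\gamma_i\|G_i\|_2^2,\qquad G_i=\sum_{\ell\ge i}S_\ell.$$
The function $S_\ell$ is the level-$\ell$ average of $d_\ell^2$, so
$$\int G_i^2\le2\sum_{\ell\ge i}\int S_\ell\sum_{j=i}^{\ell}S_j=2\sum_{\ell\ge i}\int d_\ell^2\sum_{j=i}^{\ell}S_j\le2\|G_i\|_2\Big\|\sum_{\ell\ge i}d_\ell^2\Big\|_2.$$
Together with (9), this proves (8). Finally, $|f|\le M$ implies $B_n\le4M^2V_n$. ∎

**Proof of Theorem 4.**

*Variance.* Put $\tau_\ell=4^\ell\|d_\ell\|_2^2$, so that $V_n=\sum_\ell w(n4^{-\ell})\tau_\ell$. The centers of the children are offset from their parent's center by $(\pm1,\pm1)2^{-\ell-2}$. Uniform continuity of $\nabla f$ gives $\tau_\ell\to\frac1{16}\|\nabla f\|_2^2>0$.

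The levels $\ell\ge\log_4n$ contribute at least $1/3$ to $\Lambda(n)$. The levels $\ell<K$ contribute at most $4K/3$, and contribute nothing if $\nu(n)\ge K$. These facts prove part 2. They also show that $V_n/\Lambda(n)$ is bounded above and away from zero for all large $n$.

*Typical digits.* Take $n$ uniform in $\{0,\dots,4^k-1\}$, so that its base-4 digits are independent. For $m\le\ell<k$, the term $w(n4^{-\ell})$ is within $4^{-m}$ of a fixed function of digits $\ell-m,\dots,\ell$. The levels $\ell\ge k$ contribute at most $4/3$.

Apply the law of large numbers for $m$-dependent variables, and then let $m\to\infty$. This gives $\Lambda(n)/k\to\frac14\int_0^4w=\frac56$ in probability. Also $\log_4n/k\to1$ in probability. Conditioning on $n<N$, for any $N\in[4^{k-1},4^k]$, multiplies probabilities by at most four. So the convergence holds in density, which proves part 3.

*Sufficiency.* We have $\|f-f_\ell\|_\infty\le C_f2^{-\ell}$ and $\gamma_\ell\le\frac434^\ell$. Moreover $\gamma_\ell=0$ for $\ell<\nu(n)$. Thus $B_n\le C_f4^{-\nu(n)}$, and
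$$B_n/V_n^2\le C_f\,4^{-\nu(n)}\Lambda(n)^{-2}$$
for large $n$. Theorem 3 applies.

*Necessity.* Suppose $\Lambda$ and $\nu$ are bounded along a subsequence. Pass to a further subsequence on which $n$ modulo $4^K$ is eventually constant for each $K$. Call this residue $a_K\in(-4^K/2,4^K/2]$.

Since $w(x)\ge\frac23\operatorname{dist}(x,4\mathbb Z)$, boundedness of $\Lambda$ gives $\sum_K|a_K|4^{-K}<\infty$. Also $a_{K+1}\equiv a_K$ modulo $4^K$. Hence $a_K$ equals a fixed integer $m$ for all large $K$. Boundedness of $\nu$ gives $m\ne0$. Let $\varepsilon$ be the sign of $m$.

Fix a large $K$, and for large $n$ write $n=4^Kq+m$. By Lemma 1, the level-$K$ counts have the law of $q+\varepsilon N'_Q$, where the $N'_Q\in\{0,1\}$ are the counts of a sample of size $|m|$. Therefore $T_n(f_K)$ has the law of $\varepsilon T_{|m|}(f_K)$.

In each $Q\in\mathcal Q_K$, generate GRTS errors $R_Q^0$ and $R_Q^1$ for samples of sizes $q$ and $q+\varepsilon$. Take them all independent of each other and of the counts. Then $T_n$ has the law of
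$$\varepsilon T_{|m|}(f_K)+\sum_QR_Q^0+\sum_{Q:N'_Q=1}(R_Q^1-R_Q^0).\tag{10}$$
Since $w$ is 1-Lipschitz, $\Lambda(q)$ and $\Lambda(q+\varepsilon)$ are at most $\Lambda(n)+2$. By (2), each $R_Q^j$ has variance $O(4^{-K})$. The second term in (10) is thus bounded in $L^2$ and independent of the first. The third has only $|m|$ summands, so its $L^2$ norm is $O(2^{-K})$.

Let $K\to\infty$ slowly with $n$. Along a subsequence, $T_n$ converges in law to $\varepsilon T_{|m|}(f)+Z$ with independent summands. The first is bounded. It is nonconstant by (3), since $f$ is not a dyadic step function. By Cramér's theorem, the limit is not normal. As $V_n$ stays bounded above and away from zero, $T_n/\sqrt{V_n}$ cannot converge to $N(0,1)$. ∎

## B Proofs for Section 4

**Proof of Theorem 5.** If the root is flat, apply Theorem 3. Otherwise, let $\bar f$ be the average of $f$ on each maximal flat square $P$. Write $\bar f_Q$ for the $\mu$-average on any square of positive mass. Telescoping over the rough squares gives
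$$T_n(\bar f)=\sum_{Q\text{ rough}}\sum_ce_c(\bar f_c-\bar f_Q).$$
By (1) and Minkowski's inequality, this has $L^2$ norm at most $4A_n$.

Condition on $U$ and on the orderings at the rough squares. The proof of Lemma 1 shows that the squares $P$ now contain independent equal-probability GRTS samples of sizes $N_P$. Hence $T_n(f-\bar f)$ has conditional mean zero and conditional variance
$$V^*=\sum_Pv_P(N_P),$$
where $v_P(N)$ is (2) for $N$ sites in the rescaled square $P$. In particular, $|\mathbb EV^*-V_n|\le16A_n^2$.

Each $\Gamma_\ell$ is 1-Lipschitz in the sample size, so $|v_P(N+1)-v_P(N)|\le o_P^2$. Each $P$ has a rough parent, and $o_P\le2M$. Therefore
$$(\operatorname{Var}V^*)^{1/2}\le\sum_Po_P^2\min(1,L_P)^{1/2}\le8MA_n.\tag{11}$$
It follows that $V^*/V_n\to1$ in probability.

Now concatenate the martingales of the occupied squares $P$. Both terms on the left of (8) add over independent squares. By (5), the conditional distribution function of $T_n(f-\bar f)/\sqrt{V^*}$ is within $C(M^2/V^*)^{1/5}$ of $\Phi$. Slutsky's lemma completes the proof. ∎

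**The habitat example.** Choose a piece of the arc inside a flat square of positive density. After reflecting or exchanging the axes, we may take it to be a graph with slope in $[\epsilon,1]$.

At a fine level $k$, the arc crosses the horizontal midline of a square at least once in every $\lceil1/\epsilon\rceil$ columns. In such a square, each side of the arc occupies at least one eighth of the area. There are at least $c2^k$ such squares. Applying (3) within the flat square gives $V_n\ge\mathbb EV^*\ge c'\sqrt n$.

## C Proofs for Section 5

**Proof of Proposition 6.** Choose $\ell$ with $k+1\le n4^{-\ell}<4(k+1)$. Every level-$\ell$ square contains at least $k+1$ sites. So neighbors are at distance $O(n^{-1/2})$, and each row of $\hat V^{\rm loc}$ contributes $O(1/n)$. Thus $|\hat V^{\rm loc}|$ is bounded by a constant. By Theorem 4, $V_n\to\infty$ and $T_n/\sqrt{V_n}$ is asymptotically normal. The probability that $T_n$ lies in a fixed bounded interval therefore tends to zero. ∎

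**Proof of Theorem 7.**

*One sample variance.* Consider $N\ge2$ equal-probability sites and a function $g$ with mean zero. Their sample variance is
$$\hat\sigma^2=\frac{\sum_ig(X_i)^2-T_N(g)^2/N}{N-1}.$$
By (3), its mean lies between $\|g\|_2^2$ and $\frac N{N-1}\|g\|_2^2$, and $\operatorname{Var}\sum_ig(X_i)^2\le N\|g\|_4^4$. By (6), (8) and Fatou's lemma, $\mathbb ET_N(g)^4\le CN^2\|g\|_4^4$. Hence $\operatorname{Var}\hat\sigma^2\le C\|g\|_4^4/N$.

*One flat square.* Let $m_\ell$ be the conditional mean of $\hat v_\ell$ given the level-$\ell$ counts. For $\ell\le\ell_*$, we have $N_Q-1\ge n4^{-\ell}/3$. Lemma 1 and the preceding bounds give
$$\|f-f_\ell\|_2^2\le m_\ell\le\Big(1+\frac{3\cdot4^\ell}n\Big)\|f-f_\ell\|_2^2,\qquad\mathbb E(\hat v_\ell-m_\ell)^2\le\frac Cn\|f-f_\ell\|_4^4.\tag{12}$$
Define $\bar V$ and $\bar B$ like $V_n$ and $B_n$, with $\bar\gamma$ in place of $\gamma$. Then $\bar V\ge V_n$. Put $R=\sum_\ell\bar\gamma_\ell(\hat v_\ell-m_\ell)$. Since $\sum_\ell\bar\gamma_\ell=n$, the Minkowski and Cauchy–Schwarz inequalities give
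$$\hat V\ge\bar V+R,\qquad\mathbb ER=0,\qquad\mathbb ER^2\le C\bar B.\tag{13}$$

*Smooth responses.* Here $\bar B\le B_n+C_f/n=o(V_n^2)$. So $\hat V\ge(1-o_P(1))V_n$, and Theorem 4 gives the coverage bound. Moreover, $\bar V-V_n\le n\|f-f_{\ell_*}\|_2^2\le C_f$, and (12) gives $\hat V\le\bar V+R+C_f$. Thus $\hat V/V_n\to1$ in probability when $\Lambda(n)\to\infty$.

*Bounded responses.* Condition as in Appendix B, and add (13) over the squares with $N_P\ge2$. Using independence and $\bar B\le4M^2\bar V$ in each square, we get $\hat V\ge\bar V^*+R^*$, where $R^*$ has conditional second moment at most $CM^2\bar V^*$. Also
$$\bar V^*\ge V^*-\sum_Po_P^2\,\mathbf 1\{N_P=1\}.$$
The last sum vanishes if the root is flat. Otherwise its mean is at most $8MA_n$, by (11). Hence $\hat V\ge(1-o_P(1))V_n$, and Theorem 5 gives the coverage bound. ∎

## D Proofs for Section 6

**Proof of Theorem 8, part 1.** Write $T_n=\sum_QD_Q$, summed by levels, where now $D_Q=\sum_ce_c\delta_c$. For $Q\in\mathcal Q_\ell$, let $b_Q$ be the conditional mean of $D_Q$ given $U$ and the orderings at levels less than $\ell$.

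*The centered part.* The variables $D_Q-b_Q$ are orthogonal, and $|\delta_c|\le C2^{-\ell}$. By (1),
$$\sum_Q\mathbb E(D_Q-b_Q)^2\le C\sum_\ell4^{-\ell}\sum_{Q\in\mathcal Q_\ell}\min(1,L_Q)\le C\log(n+1).\tag{14}$$

*The bias.* Let $\pi$ be the ordering at $Q$, and let $t_0\le\dots\le t_4$ be the endpoints of its children's intervals. Then
$$D_Q=\sum_{j=1}^4\{\psi(t_j)-\psi(t_{j-1})\}\,\delta_{\pi(j)}.\tag{15}$$
If each $t_j$ is replaced by $t_0+jL_Q/4$, this expression has conditional mean zero, because the new points do not depend on $\pi$. The replacement moves each point by at most $C\lambda n8^{-\ell}$. Applying (1) with all orderings fixed gives
$$(\mathbb Eb_Q^2)^{1/2}\le C2^{-\ell}\min(1,\lambda n8^{-\ell})^{1/2}.\tag{16}$$
Summing over the $4^\ell$ squares and over $\ell$ bounds the $L^2$ norm of $\sum_Qb_Q$ by $C(\lambda n)^{1/3}$. Together with (14), this proves part 1. ∎

**Proof of Theorem 8, part 2.** Let $k\ge2$. A level-$\ell$ square in column $j\in\{0,\dots,2^\ell-1\}$ has
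$$L_Q=\tfrac12n4^{-\ell}+(j+\tfrac12)n8^{-\ell}.$$
At level $k$, these lengths equal $1/4$ modulo one for left children and $3/4$ for right children. At coarser levels they are integers. Thus every level-$(k-1)$ interval starts at an integer, and $D_Q=0$ at levels less than $k-1$. At level $\ell$, we have $\delta_c=\pm2^{-\ell-2}$, with the positive sign for right children.

*Step 1: The random start determines the leading term.* For $P\in\mathcal Q_{k-1}$, put $T_P=\sum_{Q\subseteq P}D_Q$. These variables are independent given $U$. By (16), the sum of the $b_Q$ within one $P$ has $L^2$ norm $O(2^{-k})$. With (14), this gives
$$\mathbb E\operatorname{Var}(T_n\mid U)\le\sum_P\mathbb ET_P^2\le C\log n.$$
It remains to study $g_\ell(U)=\sum_{Q\in\mathcal Q_\ell}\mathbb E[D_Q\mid U]$ for $\ell\ge k-1$.

*Step 2: Level $k-1$.* Removing integer parts of the lengths leaves the rounding errors unchanged. We are left with two intervals $a$ of length $1/4$, two intervals $b$ of length $3/4$, and the points $U$ and $U+1$. Put $I=\mathbf 1\{U\ge1/4\}$ and $I'=\mathbf 1\{U<3/4\}$. The six equally likely orders give the following counts in the $b$ intervals.

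| Order | $aabb$ | $bbaa$ | $abab$ | $baba$ | $abba$ | $baab$ |
|---|---|---|---|---|---|---|
| Count | $1+\mathbf 1\{U\ge\frac12\}$ | $1+\mathbf 1\{U<\frac12\}$ | $2I$ | $2I'$ | $I+I'$ | $I+I'$ |

Their average is $\frac32+\frac13\chi(U)$, where $\chi=1$ on $[\frac14,\frac34)$ and $\chi=-1$ elsewhere. The four rounding errors sum to zero, so $D_Q$ is $2^{-k}$ times the total error in the right children. Therefore
$$g_{k-1}(U)=2^k\chi(U)/12.$$

*Step 3: The next levels have period $1/2$.* Suppose $\ell\ge k$ and $2\ell+3\le3k$. Put $s=4^\ell/n$. This is a power of two between $2^{-(k-1)}$ and $1/4$. So $\mathcal Q_{k-1}$ splits into quadruples of horizontal translates $P+(rs,0)$, $r=0,1,2,3$. When computing expectations, we may use the same internal orderings in all four.

Translation by $s$ changes lengths at levels up to $\ell$ by integers, and lengths at level $\ell+1$ by $1/4$. For corresponding level-$\ell$ squares, the endpoints in (15) are therefore $t_j+jr/4$ modulo one. Their values $\delta_c$ agree.

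The terms of (15) involving $t_0$ and $t_4$ average to zero over $\pi$. For $j=1,2,3$, the multiset $\{jr/4\bmod1:r=0,\dots,3\}$ is invariant under adding $1/2$. Hence $\sum_r\{U-t_j-jr/4\}$ has period $1/2$ in $U$, and so does $g_\ell$.

*Step 4: Conclusion.* By (16), the levels with $2\ell+3>3k$ contribute at most $C\sqrt n\sum_{\ell>(3k-3)/2}2^{-\ell/2}=O(2^{3k/4})$ in $L^2$. Altogether,
$$2^{-k}T_n=\chi(U)/12+H_k(U)+o_{L^2}(1),$$
where $H_k$ has period $1/2$. Adding $1/2$ to $U$ modulo one reverses $\chi$. So $\chi(U)$ is a fair sign independent of $H_k(U)$.

It follows that $V_n\ge(1-o(1))4^k/144$, and $4^k=(2n)^{2/3}$. The characteristic function of $2^{-k}T_n$ at $6\pi$ tends to zero, since $\cos(\pi/2)=0$. By part 1, $2^{-k}\sqrt{V_n}$ is bounded. A normal limit along a subsequence would therefore have a characteristic function with a real zero, which is impossible. ∎

**Proof of Theorem 9.** Fix the orderings. The function $g(t)=f(\varphi(nt))$ on $[0,1)$ does not depend on $n$. Extend it periodically. By Parseval's identity, the variance of $\hat\theta_n$ over $U$ is $\sum_{j\ne0}|\hat g(jn)|^2$.

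For $0<h\le1$, the points $t$ and $t+h$ belong to different level-$\ell$ intervals on a set of measure at most $\min(1,4^\ell h)$. If they first separate at level $\ell$, their values of $g$ differ by at most $C2^{-\ell}$. Thus
$$\|g(\cdot+h)-g\|_2^2\le C\sum_\ell4^{-\ell}\min(1,4^\ell h)\le Ch\log(2/h).$$
For $|m|\ge H\ge1$, the average of $|e^{2\pi imh}-1|^2$ over $0<h\le1/H$ is at least one. Hence
$$\sum_{|m|\ge H}|\hat g(m)|^2\le C\log(2H)/H.$$
A nonzero integer $m$ has at most $\min(|m|/N,N)$ divisors in $[N,2N)$. Grouping frequencies into the ranges $2^jN\le|m|<2^{j+1}N$ gives
$$\sum_{n=N}^{2N-1}\operatorname{Var}_U\hat\theta_n\le C\sum_{j\ge0}\min(2^j,N)\,\frac{j+\log N}{2^jN}\le\frac{C\log^2N}N.$$
The conditional mean is $\theta$ for all orderings. Averaging over the orderings and using $n^2\le4N^2$ completes the proof. ∎

**Proof of Proposition 10.** Let $n=4^k$. Put four units in each level-$k$ square: two in one child, and one in each of two other children. Give the paired units response one and the others response zero. Then $\theta=1/2$, and every square has an interval of length one.

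Within that interval, the pair occupies $[0,\frac12)$, $[\frac14,\frac34)$ or $[\frac12,1)$, each with probability $1/3$. Given $U$, the $n$ observed responses are therefore independent Bernoulli variables with mean $\frac12+\frac16\chi(U)$. The conditional law of large numbers gives the claim. ∎
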